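\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\opdi}{\mathbf{opdi}}
\newcommand{\ecc}{\operatorname{ecc}}

\title{A Simple Cubic-time Algorithm for\\ Outerplanar Diameter Improvement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In \textsc{Outerplanar Diameter Improvement}, one has to decide whether a given graph is a spanning subgraph of an outerplanar graph of diameter at most $D$. Cohen, Gon\c{c}alves, Kim, Paul, Sau, Thilikos, and Weller solved this problem in time $O(n^3)$ for connected graphs and $O(n^9)$ in general. We give a short, self-contained proof of their theorem, which needs neither a reduction rule for cut vertices nor a separate treatment of disconnected graphs. The resulting algorithm finds the optimal diameter in time $O(n^3)$ on every input.
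\end{abstract}

\section{Introduction}

A \emph{completion} of a graph $G$ is a graph obtained from $G$ by adding edges. Completions of small diameter become hard to find once the added edges are restricted, either in number (see~\cite{Ishii} for outerplanar inputs) or by a class in which the result has to lie. The best-known question of the latter kind is \textsc{Planar Diameter Improvement}, due to Dejter and Fellows~\cite{DF}. For its embedded version, Lokshtanov, de Oliveira Oliveira, and Saurabh~\cite{LOS} gave an explicit algorithm that is polynomial for each fixed diameter.

This paper concerns \textsc{Outerplanar Diameter Improvement} (OPDI). Let $\opdi(G)$ be the least diameter among the outerplanar completions of $G$. Given an $n$-vertex outerplanar graph $G$, with no prescribed embedding, and an integer $D$, the task is to decide whether $\opdi(G)\le D$.

Cohen et al.~\cite{CGK} proved that OPDI is solvable in polynomial time, and we know of no other proof. They use a dynamic program that adds one triangle at a time and checks the diameter at each step. This check makes the branches at a cut vertex interact. The core of their proof, a chain of eight claims, shows that seven of these branches suffice, which gives time $O(n^3)$ for connected graphs. A second structural analysis then reduces disconnected graphs to connected ones, in time $O(n^7)$ for odd $D$ and $O(n^9)$ for even $D$.

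\medskip
\noindent\textbf{Our results.} We compute $\opdi(G)$ and an optimal completion in time $O(n^3)$, whether or not $G$ is connected. The idea is to start from the \emph{center} of the unknown completion, which is a vertex or a triangle. The diameter condition then only asks that each vertex be close to the center, so distances between different branches never have to be examined. What is left is captured by three integer recurrences.

Several ingredients come from earlier work. Building the completion by triangles over separators of size two, counting subproblems through the exclusion of $K_{2,3}$, and ranking branches by eccentricity are all done in~\cite{CGK}. Our quantity $e$ is an analogue of their escalated eccentricity, without the diameter constraint. Lemma~\ref{lem:center} belongs to the classical study of centers of maximal outerplanar graphs~\cite{DEGMS,FP,Pro}. In particular, eccentricities on the two sides of an edge were used by Farley and Proskurowski~\cite{FP}, and the odd case follows from Chang's bound on the clique radius of chordal graphs~\cite{Chang}. Our contribution is to use the center to decouple the subproblems. The proofs below rely only on textbook facts about outerplanar graphs.

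\medskip
\noindent\textbf{Further research.} Our algorithm tries all triples of vertices as the center, and it would be interesting to locate the center faster. One may also ask whether the method extends to series-parallel completions, where an edge can lie in arbitrarily many triangles.

\section{Presentation of the algorithm}

Subsection~\ref{sec:center} describes the center of a maximal outerplanar graph. Subsection~\ref{sec:pieces} gives the recurrences for the parts of $G$ that remain when the center is deleted. Subsection~\ref{sec:algo} derives a formula for $\opdi(G)$ and evaluates it in cubic time.

\paragraph{Some notation.} We fix an outerplanar graph $G$ with $n\ge 3$ vertices, smaller graphs being trivial. It has $O(n)$ edges and no $K_{2,3}$-minor. For $C\subseteq V(G)$, let $N(C)$ be the set of vertices outside $C$ that have a neighbor in $C$. Both $N$ and the word \emph{component} always refer to $G$: components are vertex sets, and those of $C-w$ are those of $G[C\setminus\{w\}]$. In contrast, the distance $d$ is measured in the completed graph under discussion. We write
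\[
d(x,ab)=\min\{d(x,a),d(x,b)\},\quad
\ecc(a,C)=\max_{x\in C}d(x,a),\quad
\ecc(ab,C)=\max_{x\in C}d(x,ab).
\]
An empty maximum is $0$ and an empty minimum is $\infty$. An \emph{outer edge} is an edge on the outer face of an outerplanar drawing. Outerplanarity is preserved by contracting an edge, and by gluing two graphs at a vertex or along an outer edge of each. After such a gluing, the other outer edges remain outer.

\subsection{Locating the center of a completion}\label{sec:center}

Let $H$ be a maximal outerplanar graph on at least three vertices, that is, a triangulated polygon. Deleting the ends of an edge $ab$ cuts the outer cycle into two vertex sets, one of which may be empty. We call them the \emph{sides} of $ab$; no edge joins one to the other. The \emph{outward side} of an edge of a triangle is the side that avoids the third corner. The three outward sides partition the vertices outside the triangle.

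A nonempty side $P$ of $ab$ contains a unique common neighbor $w$ of $a$ and $b$, its \emph{apex}. The set $P\setminus\{w\}$ is the union of the outward sides $P_a$ of $aw$ and $P_b$ of $bw$ in the triangle $abw$. Every path from $P_a$ to $b$ meets $a$ or $w$, so
\begin{equation}\label{eq:dist}
d(x,aw)\ \le\ d(x,a)=d(x,ab)\ \le\ d(x,b)=1+d(x,aw)\qquad\text{for all }x\in P_a.
\end{equation}

\begin{lemma}\label{lem:center}
Let $H$ have diameter $D$, and let $k=\lfloor D/2\rfloor$. One of the following holds.
\begin{itemize}
\item[\rm(C0)] $D=2k$, and some vertex is within distance $k$ of all vertices.
\item[\rm(C1)] $D=2k+1$, and there is a triangle such that, for each of its edges $uv$, every vertex in the outward side of $uv$ is within distance $k$ of $u$ or $v$.
\item[\rm(C2)] $D=2k$, and there is a triangle such that, for each of its edges $uv$, every vertex in the outward side of $uv$ is within distance $k$ of both $u$ and $v$.
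\end{itemize}
\end{lemma}

\begin{proof}
Call a side of an edge \emph{deep} if it contains a vertex, its \emph{witness}, at distance more than $k$ from both ends of the edge (if $D$ is odd) or from at least one end (if $D$ is even). A triangle with no deep outward side satisfies (C1) or (C2). We may therefore assume that every triangle has one. Let $P$ be a smallest deep side, say of $ab$ and with apex $w$. Since $P_a$ and $P_b$ are not deep, the triangle $abw$ shows that the other side $Q$ of $ab$ is deep. Take witnesses $x\in P$ and $y\in Q$.

If $D$ is odd, then $d(x,y)\ge 2k+2$, which is impossible. So $D=2k$ and, say, $d(x,b)\ge k+1$, whence $d(x,a)\ge k$. Let $z\in Q$. A shortest path from $x$ to $z$ meets $a$ or $b$, so $d(a,z)\le k$ or $d(b,z)\le k-1$. In both cases $d(a,z)\le k$. In particular, the witness $y$ must satisfy $d(y,b)\ge k+1$, and the same argument with $y$ in place of $x$ gives $d(a,z)\le k$ for all $z\in P$. As $d(a,b)=1\le k$, the vertex $a$ satisfies (C0).
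\end{proof}

\subsection{Completing the pieces of the input graph}\label{sec:pieces}

A \emph{piece} is a nonempty set $C\subseteq V(G)$ such that $G[C]$ is connected and $|N(C)|\le2$. A \emph{frame} of $C$ is a pair $(a,b)$ of distinct vertices outside $C$ with $N(C)\subseteq\{a,b\}$. We allow $a$ and $b$ to be dummy vertices that do not belong to $G$. The next definition describes the choice of a first triangle $abw$ on the frame.

\begin{definition}
A \emph{split} of $C$ over $(a,b)$ is a triple $(w,A,B)$, where $w\in C$ and $A,B$ are disjoint sets, each empty or a component of $C-w$, such that
\[
N(A)\subseteq\{a,w\},\qquad N(B)\subseteq\{b,w\},
\]
and $N(R)=\{w\}$ for every other component $R$ of $C-w$. These other components are called \emph{unselected}.
\end{definition}

We define three values by induction on $|C|$, all of them being $0$ on the empty set. The minima range over the splits of $C$ over $(a,b)$, and $\rho$ stands for the maximum of $e(R)$ over the unselected components $R$ of the split.
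\begin{align}
e(C)&=\min\ \max\{\,f(A,w),\ f(B,w),\ 1+\rho\,\},\label{eq:e}\\
f(C,b)&=\min\ \max\{\,f(A,w),\ 1+e(B),\ 1+\rho\,\}\qquad\text{if }b\in N(C),\label{eq:f}\\
g(C)&=\min\ \max\{\,1+e(A),\ 1+e(B),\ 1+\rho\,\}.\label{eq:g}
\end{align}
The right-hand sides make sense because, in a split, every component of $C-w$ is a piece adjacent to $w$. A frame vertex outside $N(C)$ plays no role in the definition of a split, and exchanging $a$ with $b$ only exchanges $A$ with $B$. Hence $e(C)$ and $g(C)$ depend only on $C$, and $f(C,b)$ only on $C$ and $b$.

The three values measure how close $C$ can be brought to either end, to a prescribed end, or to both ends of its frame. A \emph{cap} of $C$ over $(a,b)$ is an outerplanar graph on $C\cup\{a,b\}$ that has $ab$ as an outer edge and contains all edges of $G$ with an end in $C$.

\begin{lemma}\label{lem:upper}
Let $(a,b)$ be a frame of a piece $C$. For each of the following properties, if the value involved is finite, then some cap of $C$ over $(a,b)$ has that property:
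\begin{itemize}
\item every vertex of $C$ is within distance $e(C)$ of $a$ or $b$;
\item (for $b\in N(C)$) every vertex of $C$ is within distance $f(C,b)$ of $a$;
\item every vertex of $C$ is within distance $g(C)$ of both $a$ and $b$.
\end{itemize}
\end{lemma}

We speak of an $e$-cap, an $f$-cap, and a $g$-cap, respectively. If $N(R)\subseteq\{u\}$ and $u\notin R$, to \emph{hang $R$ at $u$} means to take an $e$-cap of $R$ over $(u,z)$ with $z$ a dummy vertex, contract $z$ into $u$, and glue the result at $u$. This puts all of $R$ within distance $e(R)$ of $u$.

\begin{proof}
We use induction on $|C|$. Take a split $(w,A,B)$ attaining the relevant minimum. Start with the triangle $abw$ and hang every unselected component at $w$. These components and $w$ are then within distance $1+\rho$ of both $a$ and $b$. If $A\neq\emptyset$, glue along $aw$ a cap of $A$ over $(a,w)$, chosen as follows. If the recurrence contains $f(A,w)$, use an $f$-cap, which puts $A$ within distance $f(A,w)$ of $a$. If it contains $1+e(A)$, use an $e$-cap, which puts $A$ within distance $1+e(A)$ of both $a$ and $b$. Treat $B$ in the same way over $(b,w)$. The result is a cap of $C$ with the required property.
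\end{proof}

Conversely, no completion beats these values. The reason why one selected component per edge suffices is that a side has only one apex.

\begin{lemma}\label{lem:lower}
Let $H$ be a maximal outerplanar graph containing $G$, possibly with more vertices. Let $P$ be a side of an edge $ab$ of $H$, with apex $w$, and let $C\subseteq P$ be a piece with frame $(a,b)$. Then:
\begin{itemize}
\item[\rm(i)] $e(C)\le\ecc(ab,C)$.
\item[\rm(ii)] If $w\notin C$, then $1+e(C)\le\ecc(u,C)$ for some $u\in\{a,b\}\setminus N(C)$.
\item[\rm(iii)] If $w\in C$, then $g(C)\le\max\{\ecc(a,C),\ecc(b,C)\}$. If moreover $b\in N(C)$, then $f(C,b)\le\ecc(a,C)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|P|$. Suppose first that $w\notin C$. As $C$ is connected, we may assume by symmetry that $C\subseteq P_a$. Then $b\notin N(C)$, so $(a,w)$ is a frame of $C$, and $e(C)\le\ecc(aw,C)$ by induction. By~\eqref{eq:dist}, this gives (i), and (ii) with $u=b$.

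Now suppose that $w\in C$, and let $m=\ecc(ab,C)\ge1$. Every component of $C-w$ is adjacent to $w$. It either lies in $P_a$ and has frame $(a,w)$, or lies in $P_b$ and has frame $(b,w)$. Let $A$ be the component containing the apex of $P_a$, or $A=\emptyset$ if there is none, and define $B$ likewise for $P_b$.

Consider any other component $R$, say in $P_a$. Statement (ii) applies to $R$ and $P_a$, and its vertex $u$ must be $a$, since $w\in N(R)$. Thus $N(R)=\{w\}$ and $1+e(R)\le\ecc(a,R)=\ecc(ab,R)\le m$, using~\eqref{eq:dist}. So $(w,A,B)$ is a split with $1+\rho\le m$.

If $A\ne\emptyset$, statements (iii) and (i) for $A$ and $P_a$, together with~\eqref{eq:dist}, give
\[
f(A,w)\le\ecc(a,A)\le m,\qquad 1+e(A)\le1+\ecc(aw,A)\le\ecc(b,C).
\]
These bounds hold trivially if $A=\emptyset$. Symmetrically, $f(B,w)\le m$ and $1+e(B)\le\ecc(a,C)$. Since $m\le\ecc(a,C)$, substituting this split into \eqref{eq:e}--\eqref{eq:g} proves (i) and (iii).
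\end{proof}

\subsection{The algorithm for arbitrary outerplanar graphs}\label{sec:algo}

It remains to arrange the pieces around the center.

\begin{definition}
A \emph{central split} consists of three distinct vertices $a,b,c$ of $G$ and three disjoint sets $X_{ab},X_{bc},X_{ca}$, each empty or a component of $G-\{a,b,c\}$, such that $N(X_{uv})\subseteq\{u,v\}$ for each of them, and $|N(R)|\le1$ for every other component $R$ of $G-\{a,b,c\}$.
\end{definition}

Again we call these other components unselected, and $\rho$ is the maximum of $e$ over them. With the last two minima ranging over all central splits, put
\begin{align*}
D_0&=2\min_{a\in V(G)}\ \max\{\,e(C) : C\text{ is a component of }G-a\,\},\\
D_1&=1+2\min\ \max\{\,e(X_{ab}),\ e(X_{bc}),\ e(X_{ca}),\ \rho\,\},\\
D_2&=2\min\ \max\{\,g(X_{ab}),\ g(X_{bc}),\ g(X_{ca}),\ 1+\rho\,\}.
\end{align*}

\begin{lemma}\label{lem:formula}
$\opdi(G)=\min\{D_0,D_1,D_2\}$.
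\end{lemma}

\begin{proof}
``$\le$'': For each finite $D_i$, we use Lemma~\ref{lem:upper} to build an outerplanar completion of diameter at most $D_i$. For $D_0$, take an optimal vertex $a$ and hang at $a$ all components of $G-a$. Every vertex is then within distance $D_0/2$ of $a$.

For $D_1$ and $D_2$, take an optimal central split and start with the triangle $abc$. Hang each unselected component at its neighbor, or at $a$ if it has none. Glue along $uv$ a cap of each nonempty $X_{uv}$, using $e$-caps for $D_1$ and $g$-caps for $D_2$. In the first case, every vertex is within distance $(D_1-1)/2$ of a corner of the triangle, so the diameter is at most $D_1$. In the second case, every vertex is within distance $D_2/2\ge1$ of two corners. Any two pairs of corners intersect, so the diameter is at most $D_2$.

``$\ge$'': Let $H$ be an optimal completion, of diameter $D$. Adding edges increases no distance, so we may take $H$ maximal and apply Lemma~\ref{lem:center}.

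Suppose that a vertex $a$ satisfies (C0). Add to $H$ a dummy vertex $z$ adjacent to both ends of an outer edge at $a$. The new graph is maximal outerplanar, and $V(G)\setminus\{a\}$ is a side of $az$. By Lemma~\ref{lem:lower}(i), every component $C$ of $G-a$ has $e(C)\le k$. Hence $D_0\le D$.

Otherwise, a triangle $abc$ satisfies (C1) or (C2). Each component of $G-\{a,b,c\}$ lies in the outward side of some edge $uv$ of the triangle, and has frame $(u,v)$. Let $X_{uv}$ be the component containing the apex of that side, or $\emptyset$ if there is none. By Lemma~\ref{lem:lower}(ii), every other component has at most one neighbor, so this is a central split. In case (C1), Lemma~\ref{lem:lower}(i) gives $e(C)\le k$ for every component $C$, so $D_1\le D$. In case (C2), where $k\ge 1$, parts (iii) and (ii) give $g(X_{uv})\le k$ and $1+\rho\le k$, so $D_2\le D$.
\end{proof}

\begin{algorithm}[H]
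\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{An outerplanar graph $G$ on at least three vertices.}
\Output{$\opdi(G)$.}
List the components of $G-S$ for all $S\subseteq V(G)$ with $|S|\le2$\;
\ForEach{piece $C$, by increasing size}{
  Compute $e(C)$, $g(C)$, and $f(C,b)$ for $b\in N(C)$, using \eqref{eq:e}--\eqref{eq:g}\;
}
\Return $\min\{D_0,D_1,D_2\}$\;
\caption{\texttt{OPDI-Center}\label{alg}}
\end{algorithm}

\medskip
Algorithm~\ref{alg} is correct by Lemma~\ref{lem:formula}.

\paragraph{Running time of Algorithm~\ref{alg}.}
A piece $C$ is a component of $G-N(C)$, so the sets listed in line~1 are exactly the pieces. There are $O(n^2)$ of them with at most one neighbor. Each pair of vertices is the neighborhood of at most two pieces, as $G$ has no $K_{2,3}$-minor. So there are $O(n^2)$ pieces in all. We name a piece by its neighborhood and its least vertex. One graph search for each $S$ tabulates, for every $y\notin S$, the name of the component of $y$ in $G-S$. This takes time $O(n^3)$.

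Let $|T|\le3$ and $y\notin T$. The table identifies the component $K$ of $y$ in $G-T$ in constant time. Indeed, look up the component of $y$ in $G-S$ for each $S\subseteq T$ with $|S|\le2$. If one of these avoids $T$, it equals $K$. Otherwise $K$ has three neighbors, and no split can have it as a component.

Now fix a piece $C$ and $w\in C$, or fix a triple $a,b,c$, and consider the corresponding splits. They select at most three components, among them all those with two neighbors. So there is no split if some component has three neighbors, or if more than three have two. Among the components with at most one neighbor, keep the four with largest $e$, or all of them if there are fewer. \emph{The rest can be ignored.} Indeed, one of the four is always unselected, so the rest never affect $\rho$, and replacing one of them by $\emptyset$ in a split increases no term. Thus, after one pass through the components, only $O(1)$ splits have to be evaluated.

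For $(C,w)$, we find the components of $C-w$ by looking up the neighbors $y\in C$ of $w$, with $T=N(C)\cup\{w\}$. This takes time $O(1+\deg w)$, hence $O(n)$ per piece and $O(n^3)$ for lines~2--3.

For $T=\{a,b,c\}$, we find the components adjacent to $T$ in the same way. The others are components of $G$ itself, which we sort once by decreasing $e$. At most three components of $G$ meet $T$, so only the first seven in this order need to be inspected. A triple therefore costs $O(1+\deg a+\deg b+\deg c)$, and $D_1$ and $D_2$ are found in time $O(n^3)$. The value $D_0$ is read from the tables in time $O(n^2)$.

Finally, if we store a minimizer with every value, the constructions in Lemmas~\ref{lem:upper} and~\ref{lem:formula} produce an optimal completion by $O(n)$ gluings and contractions, each taking time $O(n)$. We have proved the following.

\begin{theorem}
For every outerplanar graph $G$ on $n$ vertices, connected or not, $\opdi(G)$ and an outerplanar completion of that diameter can be computed in time $O(n^3)$.
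\end{theorem}

\begin{corollary}
\textsc{Outerplanar Diameter Improvement} is solvable in time $O(n^3)$ for all input graphs and all values of $D$.
\end{corollary}

\end{document}
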